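# Global weak solutions for the Córdoba–Córdoba–Fontelos equation and the Bae–Granero-Belinchón family

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bae and Granero-Belinchón constructed global weak solutions of $\theta_t+(H\theta)\theta_x+\delta\theta\Lambda\theta+\nu\Lambda^\gamma\theta=0$ on the circle for $\delta\ge\frac12$. We construct large global weak solutions for all $0\le\delta\le1$, $\nu\ge0$ and $0<\gamma\le2$. The main case is $\delta=0$, the Córdoba–Córdoba–Fontelos equation, with no dissipation or with supercritical dissipation. In the inviscid case only weak supersolutions were known. Our inviscid solutions continue past blow-up and are absolutely continuous at every time. The proof rests on a new monotonicity formula for the components of the superlevel sets.

## 1. Introduction

On $\mathbb T=\mathbb R/2\pi\mathbb Z$, let $H$ be the Hilbert transform, with symbol $-i\operatorname{sgn}n$, and let $\Lambda=H\partial_x$. We study the family considered in [1]:
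$$
\theta_t+(H\theta)\theta_x+\delta\,\theta\Lambda\theta+\nu\Lambda^\gamma\theta=0,\qquad 0\le\delta\le1,\quad \nu\ge0,\quad 0<\gamma\le2. \tag{1.1}
$$
For $\delta=0$, after the change $\theta\mapsto-\theta$, this is the Córdoba–Córdoba–Fontelos (CCF) equation [9].

The nonlinearity equals $(\theta H\theta)_x-(1-\delta)\theta\Lambda\theta$. We call $\theta\in L^2(0,T;H^{1/2})$ a *weak solution* on $[0,T)$ with datum $\theta_0\in L^1$ if
$$
\int_0^T\!\!\int_{\mathbb T}\Big[\theta\psi_t+\theta (H\theta)\psi_x-\nu\theta\Lambda^\gamma\psi+(1-\delta)\Lambda^{1/2}\theta\,\Lambda^{1/2}(\theta\psi)\Big]+\int_{\mathbb T}\theta_0\psi(0)=0 \tag{1.2}
$$
for all $\psi\in C_c^\infty([0,T)\times\mathbb T)$. It is *global* if this holds for every $T$.

For $\delta<1$, (1.2) contains the term $|\Lambda^{1/2}\theta|^2\psi$. The natural a priori bound in $L^2_tH^{1/2}$ therefore does not suffice to pass to the limit.

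### Previous results

* **$\delta=1$, $\nu=0$.** Theorem 3.1 of [1] gives global weak solutions for $0\le\theta_0\in L^{1+s}$, $s>0$. In weaker formulations, measure data are allowed [7, 4].
* **$\frac12\le\delta<1$.** Theorem 3.3 of [1] gives global weak solutions for $\theta_0\in H^{1/2}$ with $\inf\theta_0>0$. Bae, Granero-Belinchón and Lazar [2] treat positive $L^1\cap H^{1/2}$ data on the line for $0<\gamma<1$, again with $\delta\ge\frac12$.
* **$\delta>0$, $\nu=0$.** Formally, $u=\theta^{1/\delta}$ solves $u_t+(uH(u^\delta))_x=0$. Biler, Imbert and Karch [5] construct weak solutions of that equation on the line for $u_0\in L^1$.
* **$\delta=0$, $\nu>0$.** Smooth solutions are global for $\gamma\ge1$ [9, 11], and on the line they can blow up for $\gamma<\frac12$ [14]. The blow-up question for $\frac12\le\gamma<1$ is reported as open in [16]. For $\gamma<1$ one has global solutions for small data [1, Theorem 3.2] or for $\gamma$ close to $1$ depending on the data [13], as well as eventual regularization [10].
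* **$\delta=\nu=0$.** Smooth solutions on the line blow up [9, 15]. Bae, Granero-Belinchón and Lazar [3] construct global weak *supersolutions* for nonnegative $L^1\cap L^\infty$ data on the line. For these, the weak formulation holds only as an inequality.

To our knowledge, global weak solutions of the inviscid or supercritical CCF equation were not known even for general smooth data.

### The result

**Theorem.** *Equation (1.1) has a global weak solution in each of the following cases.*

**(A)** *$\delta=\nu=0$, and $\theta_0$ is absolutely continuous with $\theta_0'\in L\log L$. For every $t\ge0$ the solution $\theta(t)$ is absolutely continuous, with $\|\theta_x(t)\|_1\le\|\theta_0'\|_1$. If $\theta_0\in C^\infty$, it equals the smooth solution for as long as that exists.*

**(B)** *$\delta=0$, $\nu>0$, $\gamma\in(0,2]$ is arbitrary, and $\theta_0\in BV$.*

**(C)** *$\nu\ge0$, $\gamma\in(0,2]$, $\theta_0\ge0$, and either $0<\delta<1$ and $\theta_0\in L^{1/\delta}$, or $\delta=1$ and $\theta_0\in L\log L$. The solution is nonnegative.*

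*For $\nu=0$, the integrability condition in (C) is also necessary for a nonnegative weak solution to exist on some interval $[0,T)$. In (B), and in (C) with $\delta<1$, a subsequence of the vanishing viscosity approximations converges strongly in $L^2(0,T;H^{1/2})$ for every $T$.*

Parts (A) and (B) are the main new results. They require no sign, size, symmetry or monotonicity assumption. Part (A) covers $W^{1,q}$ for every $q>1$, and part (B) allows jumps.

Part (C) removes from [1, Theorem 3.3] the restriction $\delta\ge\frac12$, the positive lower bound and the $H^{1/2}$ regularity of the data. At $\nu=0$ its existence statement is close to [5], and at $\delta=1$ it follows from the argument of [1]. What is new in (C) is the dissipative case, the strong convergence and the converse.

We do not prove uniqueness or the Hölder bound conjectured in [15], and we do not treat the multidimensional models of [1].

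**Sources of the ideas.** Gradient entropy estimates for *monotone* solutions of transport equations appear in [6, 12]. For non-monotone solutions of CCF, that entropy has no useful sign. We correct it by the logarithm of the length of a level interval. Part (B) uses inf-convolution, a tool from viscosity solutions, and the total variation bound noted in [15]. Part (C) uses the conserved density $\theta^{1/\delta}$ and commutator estimates in the style of [8].

Throughout, $C$ may depend on $\theta_0,\delta,\nu,\gamma,T$, but not on the approximation parameter $\varepsilon$.

## 2. Approximation and a compactness criterion

For $\sigma\ge0$, let $H_\sigma$ be convolution on $\mathbb R$ with $\frac1\pi\frac{\operatorname{sgn}z}{|z|+\sigma}$, in the principal value sense, and put $\Lambda_\sigma=H_\sigma\partial_x$. Then
$$
\Lambda_\sigma f(x)=\frac1\pi\,\mathrm{p.v.}\!\int_{\mathbb R}\frac{f(x)-f(x+z)}{(|z|+\sigma)^2}\,dz .
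$$
The symbol of $\Lambda_\sigma$ is $|n|\chi(\sigma|n|)$, where
$$
\chi(s)=\frac2\pi\int_0^\infty\frac{1-\cos z}{(z+s)^2}\,dz .
$$
The function $\chi$ is continuous and strictly decreasing, with $\chi(0)=1$ and $\chi(s)\asymp(1+s)^{-1}$. Set
$$
\mathcal E_\sigma(f,g)=\int_{\mathbb T} g\,\Lambda_\sigma f=\frac1{2\pi}\int_{\mathbb T}\!\int_{\mathbb R}\frac{(f(x+z)-f(x))(g(x+z)-g(x))}{(|z|+\sigma)^2}\,dz\,dx .
$$
We write $\mathcal E_\sigma(f)=\mathcal E_\sigma(f,f)$ and $\mathcal E=\mathcal E_0$, so that $\mathcal E_\sigma(f)\le\mathcal E(f)=\|\Lambda^{1/2}f\|_2^2$. The double integral gives the product estimate
$$
\mathcal E_\sigma(f\psi)\le2\|\psi\|_\infty^2\,\mathcal E_\sigma(f)+C\|\psi\|_\infty\|\psi'\|_\infty\|f\|_2^2. \tag{2.1}
$$
Let $P_{>N}$ be the projection on the frequencies $|n|>N$. The lower bound on $\chi$ gives
$$
\|P_{>N}f\|_2^2\le C\Big(\frac1{N+1}+\sigma\Big)\mathcal E_\sigma(P_{>N}f). \tag{2.2}
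$$

For $0<\varepsilon\le1$, let $\theta_0^\varepsilon$ be the Fejér mean of $\theta_0$ of order $\lceil1/\varepsilon\rceil$, plus the constant $\varepsilon$. In case (A) we solve
$$
\theta_t+(H_\varepsilon\theta)\theta_x=0, \tag{R}
$$
and in cases (B) and (C) we solve
$$
\theta_t+(H\theta)\theta_x+\delta\theta\Lambda\theta+\nu\Lambda^\gamma\theta=\varepsilon\theta_{xx}. \tag{V}
$$

Both problems have global smooth solutions $\theta^\varepsilon$ with $\min\theta_0^\varepsilon\le\theta^\varepsilon\le\max\theta_0^\varepsilon$. Local existence and the maximum principle are standard; note that $\theta_0^\varepsilon>0$ when $\delta>0$. For (R), continuation follows because $H_\varepsilon$ maps $C^k$ to $C^{k+1}$. For (V), it follows from $\|\theta_x\|_4^2\le3\|\theta\|_\infty\|\theta_{xx}\|_2$, which gives
$$
\tfrac12\tfrac{d}{dt}\|\theta_x\|_2^2+\varepsilon\|\theta_{xx}\|_2^2\le C\|\theta\|_\infty^{3/2}\|\theta_{xx}\|_2^{3/2}.
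$$

**Lemma 2.1.** *Put $\sigma=\varepsilon$ for (R) and $\sigma=0$ for (V). Suppose that for every $T$*
$$
\sup_\varepsilon\Big[\sup_{t\le T}\|\theta^\varepsilon(t)\|_1+\int_0^T\mathcal E_\sigma(\theta^\varepsilon)\,dt\Big]<\infty, \tag{H1}
$$
*and, if $\delta<1$,*
$$
\lim_{N\to\infty}\ \sup_\varepsilon\int_0^T\mathcal E_\sigma(P_{>N}\theta^\varepsilon)\,dt=0. \tag{H2}
$$
*Then, along a sequence $\varepsilon\to0$, $\theta^\varepsilon$ converges to a global weak solution $\theta$ in $L^2((0,T)\times\mathbb T)$ for every $T$. The Fourier coefficients converge at every time. For (V) with $\delta<1$, the convergence is strong in $L^2(0,T;H^{1/2})$.*

*Proof.* Let $|\!|\!|f|\!|\!|^2=\|f\|_2^2+\mathcal E_\sigma(f)$. By (H1) and (2.2), $\int_0^T|\!|\!|\theta^\varepsilon|\!|\!|^2dt\le C$. For $\psi\in C^\infty(\mathbb T)$,
$$
\frac d{dt}\int\theta^\varepsilon\psi=B_\sigma(\theta^\varepsilon,\theta^\varepsilon)+\int\theta^\varepsilon\big((\varepsilon-\sigma)\psi''-\nu\Lambda^\gamma\psi\big), \tag{2.3}
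$$
where
$$
B_\sigma(f,g)=\int f(H_\sigma g)\psi'+(1-\delta)\mathcal E_\sigma(g,f\psi).
$$
By (2.1), $|B_\sigma(f,g)|\le C_\psi|\!|\!|f|\!|\!|\,|\!|\!|g|\!|\!|$.

Each Fourier coefficient of $\theta^\varepsilon$ is therefore bounded in $W^{1,1}(0,T)$. By Helly's theorem and a diagonal argument, all coefficients converge pointwise and locally boundedly along a sequence. By Fatou's lemma the limit $\theta$ lies in $L^2(0,T;H^{1/2})$. By (2.2), $\theta^\varepsilon\to\theta$ in $L^2_{t,x}$.

We claim that $B_\sigma(\theta^\varepsilon,\theta^\varepsilon)\to B_0(\theta,\theta)$ in $L^1(0,T)$. If $\delta=1$, the $L^2$ convergence suffices. If $\delta<1$, the claim holds after truncating both arguments to $|n|\le N$. By (H2), (2.2) and the bound on $B_\sigma$, the truncation error tends to zero as $N\to\infty$, uniformly in $\varepsilon$.

We may thus pass to the limit in (2.3). This gives (1.2) for test functions $\zeta(t)\psi(x)$, and then for all test functions by density. The last assertion follows from (H2). ∎

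In Sections 3–5 we verify (H1) and (H2), writing $\theta$ for $\theta^\varepsilon$. **In Sections 3 and 4 we replace $\theta$ by $-\theta$**, which affects neither condition. In those sections $\omega=\theta_x$, and $V$ is the total variation of $\theta_0$.

## 3. The inviscid CCF equation: proof of (A)

The approximate equation is now $\theta_t=(H_\varepsilon\theta)\theta_x$. Since $\frac d{dt}\int\theta=-\mathcal E_\varepsilon(\theta)$ and $\theta$ is uniformly bounded, (H1) holds.

Let $\Phi(s)=|s|\log_+|s|$ and $S=\int\Phi(\theta_0')$. By Jensen's inequality,
$$
\|\omega(0)\|_1\le V,\qquad \int\Phi(\omega(0))\le S.
$$

### 3.1 Level arcs

The initial function is a trigonometric polynomial, so it has finitely many critical values. A *level arc* is a component $I=(l_I,r_I)$ of $\{\theta(0)>k\}$, where $k\in(\min\theta(0),\max\theta(0))$ is a regular value. Define a measure $m$ on the set of level arcs by
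$$
\int F\,dm=\int\sum_{I\text{ at level }k}F(I)\,dk .
$$
It has no atoms, and its total mass is at most $V/2$. Two distinct arcs either have disjoint closures, or the closure of one lies in the other.

Let $I(t)$ be the image of $I$ under the flow of $-H_\varepsilon\theta$. The flow preserves levels, inclusions and disjointness, so the $I(t)$ are the level arcs of $\theta(t)$. We often omit $t$.

For a measurable family $\mathcal A$ of arcs, let $E(\mathcal A)$ be the set of their endpoints at time $t$, and let
$$
f_{\mathcal A}=\int_{\mathcal A}\mathbf 1_{I(t)}\,dm .
$$
Then $0\le f_{\mathcal A}\le m(\mathcal A)$. The layer cake and coarea formulas give
$$
\theta=\min\theta+\int\mathbf 1_I\,dm,\qquad
\int_{\mathcal A}\big[F(l_I)+F(r_I)\big]dm=\int_{E(\mathcal A)}F|\omega|\,dx,\qquad
f_{\mathcal A}'=\omega\mathbf 1_{E(\mathcal A)}. \tag{3.1}
$$

The key quantity is
$$
w_I(t)=\log\Big(|\omega(t,l_I)|\,|\omega(t,r_I)|\,\big(|I(t)|/2\pi\big)^2\Big).
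$$
By (3.1),
$$
\int w_I(0)_+\,dm\le S. \tag{3.2}
$$
Put $a=\Lambda_\varepsilon\theta$. Along the flow, $\frac d{dt}\log|\omega|=a$ and $\frac d{dt}|I|=-\int_Ia$. Hence
$$
\dot w_I=T_I[a],\qquad\text{where}\quad T_I[a]=a(l_I)+a(r_I)-\frac2{|I|}\int_Ia .
$$

### 3.2 The monotonicity formula

Write $a_J=\Lambda_\varepsilon\mathbf 1_J$ and $e(I,J)=\mathcal E_\varepsilon(\mathbf 1_I,\mathbf 1_J)=\int_Ia_J$.

**Lemma 3.1.**

(i) *If $\bar I\cap\bar J=\emptyset$, then $e(I,J)\le0$ and $T_I[a_J]\le0$.*

(ii) *If $\bar J\subset I$, then $e(I,J)\ge0$, and*
$$
T_I[a_J]\le-\frac{2e(I,J)}{|I|},\qquad T_I[a_J]+T_J[a_I]\le-\frac{2e(I,J)}{|I|}.
$$

*Proof.* The periodized kernel
$$
\kappa(z)=\frac1\pi\sum_{k\in\mathbb Z}\big(|z+2\pi k|+\varepsilon\big)^{-2}
$$
is positive, even, bounded, and convex on $(0,2\pi)$. We have
$$
a_J(x)=-\int_J\kappa(x-y)\,dy\quad(x\notin J),\qquad a_J(x)=\int_{\mathbb T\setminus J}\kappa(x-y)\,dy\quad(x\in J).
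$$

In case (i), $a_J$ is negative and concave on $\bar I$. The mean of a concave function is at least the mean of its two endpoint values. This proves (i).

In case (ii), $a_J$ has mean zero and is negative outside $J$. So $e(I,J)\ge0$, and $a_J$ is negative at both endpoints of $I$. This gives the first inequality.

For the second, write $I=(x_1,x_4)$ and $J=(x_2,x_3)$, with $x_1<x_2<x_3<x_4<x_1+2\pi$. Let $Q(s)=\int_s^\pi\kappa$. This function is decreasing on $(0,2\pi)$ and satisfies $Q(2\pi-s)=-Q(s)$. Then
$$
a_I(x)=Q(x-x_1)+Q(x_4-x)\qquad(x\in I),
$$
$$
a_J(x_1)=Q(x_3-x_1)-Q(x_2-x_1),\qquad a_J(x_4)=Q(x_4-x_2)-Q(x_4-x_3).
$$
The interactions between adjacent endpoints cancel in the sum:
$$
a_J(x_1)+a_J(x_4)+a_I(x_2)+a_I(x_3)=2Q(x_3-x_1)+2Q(x_4-x_2).
$$
Since $Q$ decreases, the right side is at most $2a_I(x)$ for every $x\in J$. It is therefore at most $\frac2{|J|}\int_Ja_I$, which is the second inequality. ∎

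Call a family $\mathcal L$ of arcs *upward closed* if $J\in\mathcal L$ and $J\subset I$ imply $I\in\mathcal L$.

**Proposition 3.2.** *At every time, every measurable upward closed family $\mathcal L$ satisfies*
$$
\int_{\mathcal L}\dot w_I\,dm\le-2D(\mathcal L)\le0,\qquad
D(\mathcal L):=\iint_{I\in\mathcal L,\ J\subset I}\frac{e(I,J)}{|I|}\,dm(J)\,dm(I).
$$

*Proof.* By (3.1), $a=\int a_J\,dm(J)$. The left side is thus the integral of the bounded function $T_I[a_J]$ over all pairs $(I,J)$ with $I\in\mathcal L$. The diagonal is a null set.

* Disjoint pairs contribute at most $0$, by (i).
* For pairs with $J\subset I$ and $J\notin\mathcal L$, use the first inequality of (ii).
* In every remaining pair both arcs lie in $\mathcal L$, because $\mathcal L$ is upward closed. Such a pair occurs in both orders, and the second inequality of (ii) bounds the sum of the two terms. ∎

### 3.3 Long arcs

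Let $\eta_j=2\pi\,2^{-j}$ for $j\ge1$.

**Lemma 3.3.** *Fix $t$, and let $\mathcal A\subset\{I:|I(t)|\ge\eta_j\}$. Then*
$$
\int\Phi(f_{\mathcal A}')\le Cj,\qquad \mathcal E(f_{\mathcal A})\le Cj\,m(\mathcal A),\qquad \mathcal E(P_{>N}f_{\mathcal A})\le\frac{Cj^2}{\log N}\quad(N\ge2).
$$

*Proof.* The family $\mathcal L=\{I:|I(t)|\ge\eta_j\}$ is upward closed. Apply Proposition 3.2 to this fixed family at all times in $[0,t]$. By (3.2), $\int_{\mathcal L}w_I(t)\,dm\le S$. By (3.1),
$$
\int_{E(\mathcal L)}|\omega|\log|\omega|\,dx\le S+Vj\log2 .
$$
Since $s\log s\ge-1/e$, the first bound follows.

Zygmund's inequality $\|Hh\|_1\le C+C\int\Phi(h)$ [17, Chapter VII] now gives $\|\Lambda f_{\mathcal A}\|_1\le Cj$. The second bound follows from $\mathcal E(f)\le\|f\|_\infty\|\Lambda f\|_1$.

For $0<h\le1/N$, split $\int_x^{x+h}|f_{\mathcal A}'|$ according to whether $|f_{\mathcal A}'|\le h^{-1/2}$. This gives
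$$
\|f_{\mathcal A}(\cdot+h)-f_{\mathcal A}\|_\infty\le h^{1/2}+\frac{Cj}{\log(1/h)}\le\frac{Cj}{\log N}.
$$
Hence $\mathcal E(f_{\mathcal A}(\cdot+h)-f_{\mathcal A})\le Cj^2/\log N$. Now average over $h\in(0,1/N)$. For $|n|>N$ the average of $|e^{inh}-1|^2$ is at least $2(1-\sin1)$, and the third bound follows. ∎

### 3.4 Short arcs

Let $\mathcal A_j(t)=\{I:\eta_j\le|I(t)|<2\eta_j\}$ and $f_j=f_{\mathcal A_j(t)}$. Then $\theta=\min\theta+\sum_{j\ge1}f_j$.

**Lemma 3.4.** $\displaystyle\int_0^T\mathcal E_\varepsilon(f_j)\,dt\le Cj\,2^{-j}$.

*Proof.* Put $q=2^j$. Given times $t_1,\dots,t_q\in[0,T]$, define
$$
\tau_I=\max\{t_i:|I(t_i)|\ge\eta_j\},
$$
with $\tau_I=0$ if there is no such $t_i$. If $J\subset I$, then $\tau_J\le\tau_I$. So $\mathcal L_t=\{I:\tau_I>t\}$ is upward closed.

*Step 1: choice of the times.* Take the $t_i$ independent and uniformly distributed. Fix $I$, and let $G=\{t\in[0,T]:|I(t)|\ge\eta_j\}$. The probability that $\tau_I\le t$ is $(1-|G\cap(t,T]|/T)^q$. Therefore
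$$
\mathbb E\,\big|\{t\in G:\tau_I\le t\}\big|=\int_0^{|G|}(1-s/T)^q\,ds\le\frac T{q+1}.
$$
Integrating in $I$, we see that the $t_i$ can be fixed so that
$$
\int_0^Tm\big(\mathcal A_j(t)\setminus\mathcal L_t\big)\,dt\le VT\,2^{-j}.
$$
The second bound of Lemma 3.3 then gives
$$
\int_0^T\mathcal E_\varepsilon\big(f_{\mathcal A_j(t)\setminus\mathcal L_t}\big)\,dt\le Cj\,2^{-j}. \tag{3.3}
$$

*Step 2: total dissipation.* By Proposition 3.2 and Fubini's theorem,
$$
2\int_0^TD(\mathcal L_t)\,dt\le\int_{\{\tau_I>0\}}\big[w_I(0)-w_I(\tau_I)\big]dm .
$$
If $\tau_I>0$, then $|I(\tau_I)|\ge\eta_j$. Since $\log(1/s)\le\log q+1/(qs)$,
$$
-w_I(\tau_I)\le4j\log2+\frac1q\sum_{i=1}^q\Big(\frac1{|\omega(t_i,l_I(t_i))|}+\frac1{|\omega(t_i,r_I(t_i))|}\Big).
$$
By (3.1), each of the $q$ summands has $m$-integral at most $2\pi$. With (3.2), we obtain
$$
2\int_0^TD(\mathcal L_t)\,dt\le S+2Vj\log2+2\pi. \tag{3.4}
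$$

*Step 3: conclusion.* Let $\mathcal G=\mathcal A_j(t)\cap\mathcal L_t$. By the signs of $e(I,J)$ in Lemma 3.1,
$$
\mathcal E_\varepsilon(f_{\mathcal G})=\iint_{\mathcal G\times\mathcal G}e(I,J)\le2\iint_{I,J\in\mathcal G,\ J\subset I}e(I,J)\le4\eta_jD(\mathcal L_t).
$$
Combining this with (3.3) and (3.4) proves the lemma. ∎

### 3.5 End of the proof

Apply Lemma 3.3 to $\sum_{j\le K}f_j$. Apply Lemma 3.4 and the triangle inequality to $\sum_{j>K}f_j$. This gives
$$
\int_0^T\mathcal E_\varepsilon(P_{>N}\theta)\,dt\le C\Big(\frac{K^2}{\log N}+K2^{-K}\Big)\qquad\text{for all }K\ge1.
$$
So (H2) holds, and Lemma 2.1 yields a global weak solution. In the rest of this section $\theta$ denotes this limit, and we restore the index $\varepsilon$.

*Absolute continuity.* Fix $t$. We have $\sum_j\|\partial_xf_j^\varepsilon\|_1\le V$ and $\|f_j^\varepsilon\|_1\le V\eta_j$. For each $j$, the functions $\partial_xf_j^\varepsilon$ are equi-integrable, by Lemma 3.3. Along a further subsequence, each $f_j^\varepsilon$ therefore converges uniformly and weakly in $W^{1,1}$ to some $f_j$. The limits satisfy the same two bounds, so $\sum_jf_j$ converges in $W^{1,1}$. The tails are uniformly small in $L^1$, so $\theta(t)=\min\theta_0+\sum_jf_j$. Thus $\theta(t)\in W^{1,1}$ and $\|\theta_x(t)\|_1\le V$.

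*Agreement with the smooth solution.* Let $\bar\theta$ be a smooth solution on $[0,T]$ with datum $\theta_0$. The difference $d=\theta^\varepsilon-\bar\theta$ satisfies
$$
d_t=(H_\varepsilon\theta^\varepsilon)d_x+(H_\varepsilon d)\bar\theta_x+\big((H_\varepsilon-H)\bar\theta\big)\bar\theta_x .
$$
The symbol of $H_\varepsilon$ is bounded by $1$ and converges pointwise to that of $H$. The usual energy estimate gives
$$
\tfrac d{dt}\|d\|_{H^2}\le C(1+\|d\|_{H^2})\|d\|_{H^2}+o(1).
$$
Since $d(0)\to0$ in $H^2$, it follows that $d\to0$ on $[0,T]$. This proves (A). ∎

## 4. Dissipation of any order: proof of (B)

The approximate equation is now
$$
\theta_t=(H\theta)\theta_x-\nu\Lambda^\gamma\theta+\varepsilon\theta_{xx}.
$$
Again $\frac d{dt}\int\theta=-\mathcal E(\theta)$, so (H1) holds. We may assume $V>0$.

If $\gamma>1$, add a constant to make $\theta\ge0$. Then
$$
\tfrac12\tfrac d{dt}\|\theta\|_2^2+\nu\|\Lambda^{\gamma/2}\theta\|_2^2\le-\tfrac12\mathcal E(\theta,\theta^2)\le0,
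$$
which implies (H2). So let $0<\gamma\le1$, and write
$$
\Lambda^\gamma f(x)=c_\gamma\,\mathrm{p.v.}\!\int_{\mathbb R}\frac{f(x)-f(x+z)}{|z|^{1+\gamma}}\,dz .
$$

### 4.1 Two lemmas

Put
$$
\Pi(r)=\int_{\mathbb T}\int_{|z|\le r}|\omega(x)||\omega(x+z)|\,dz\,dx .
$$

**Lemma 4.1.** *We have $\|\omega(t)\|_1\le V$ and $\displaystyle\int_0^T\!\!\int_0^1\Pi(r)\,\frac{dr}r\,dt\le C$.*

*Proof.* Let
$$
W=\int_{\mathbb T}\!\int_{\mathbb R}\mathbf 1_{\{\omega(x)>0\ge\omega(x+z)\}}\frac{|\omega(x)|+|\omega(x+z)|}{|z|^{1+\gamma}}\,dz\,dx .
$$
Integrate $\omega_t=(\omega H\theta)_x-\nu\Lambda^\gamma\omega+\varepsilon\omega_{xx}$ over $\{\omega>0\}$. The transport term contributes $0$, and the viscous term contributes at most $0$. In the nonlocal term, pairs of points that both lie in $\{\omega>0\}$ cancel. Thus $\frac d{dt}\int\omega_+\le-\nu c_\gamma W$ for almost every $t$. Since $\|\omega\|_1=2\int\omega_+$, we get $\|\omega(t)\|_1\le V$ and $\int_0^TW\,dt\le C$.

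For $r\le1$, let $K_x=[x,x+2r]$ and $b(x)=\min\{\int_{K_x}\omega_+,\int_{K_x}\omega_-\}\le V$. Then
$$
\iint_{K_x\times K_x}\mathbf 1_{\{\omega(y)>0\ge\omega(y')\}}\big(|\omega(y)|+|\omega(y')|\big)\,dy\,dy'\ge2r\,b(x).
$$
Integrating in $x$ gives $\int b\le(2r)^{1+\gamma}W$. Moreover,
$$
\int_{K_x}|\omega|=|\theta(x+2r)-\theta(x)|+2b(x).
$$
Therefore
$$
\Pi(r)\le\frac1r\int_{\mathbb T}\Big(\int_{K_x}|\omega|\Big)^2dx\le\frac2r\|\theta(\cdot+2r)-\theta\|_2^2+Cr^\gamma W .
$$
Hence $\int_0^1\Pi(r)\,dr/r\le C(\mathcal E(\theta)+W)$, and we integrate in time. ∎

**Lemma 4.2.** *For disjoint arcs $K_i$ and $0<\rho\le\frac12$,*
$$
\sum_i\big(\operatorname{osc}_{K_i}H_\rho f\big)^2\le C\log(1/\rho)\,\mathcal E(f).
$$

*Proof.* For real $s,s'$ we have $|s-s'|^2\le2\big|s|s|-s'|s'|\big|$. So every real smooth $v$ satisfies
$$
\sum_i(\operatorname{osc}_{K_i}v)^2\le4\int|v||v'|\le4\|v\|_2\|v'\|_2 .
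$$
Let $\Delta_k$ project on $2^k\le|n|<2^{k+1}$. For $v=\Delta_kH_\rho f$, the right side is at most $C\chi(2^k\rho)^2\mathcal E(\Delta_kf)$. Now use the triangle inequality in $\ell^2$, the Cauchy–Schwarz inequality in $k$, and $\sum_{k\ge0}\chi(2^k\rho)^2\le C\log(1/\rho)$. ∎

### 4.2 The Lipschitz envelope

Let $L$ be large, put $\rho=L^{-6/\gamma}$, and define
$$
g(t,x)=\min_{y\in\mathbb R}\big[\theta(t,y)+L|x-y|\big]\le\theta(t,x).
$$
This function is $L$-Lipschitz in $x$ and locally Lipschitz in $t$. Wherever $g_t(t,x)$ exists, it equals $\theta_t(t,y)$ for every minimizer $y$.

Fix $t$. Every minimizer lies in the contact set $\{g=\theta\}$. So on each component $K_i=(a_i,b_i)$ of $\{g<\theta\}$,
$$
g(x)=\min\{\theta(a_i)+L(x-a_i),\ \theta(b_i)+L(b_i-x)\}.
$$
Let $c_i\in[a_i,b_i]$ be the point where the two expressions agree. Choose the minimizer $y(x)=x$ on the contact set, $y(x)=a_i$ for $x\in K_i$ with $x\le c_i$, and $y(x)=b_i$ on the rest of $K_i$. Then $\omega(y(x))=g_x(x)$ almost everywhere.

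Put $h_i=\int_{K_i}|\omega|$. We have
$$
L|K_i|=2g(c_i)-\theta(a_i)-\theta(b_i)\le2\theta(c_i)-\theta(a_i)-\theta(b_i)\le h_i\le V .
$$
Also $\theta-g\le h_i$ on $K_i$. Consequently,
$$
\sum_ih_i^2\le\Pi(V/L),\qquad 0\le\int(\theta-g)\le V^2/L. \tag{4.1}
$$

*The dissipation absorbs the small scales of the velocity.* By the definition of $g$,
$$
F(x,z):=\theta(y(x)+z)-\theta(y(x))-g(x+z)+g(x)\ge0 .
$$
The last two terms cancel on integration over $x\in\mathbb T$. Hence
$$
\int\theta_{xx}(y(x))\,dx\ge0,\qquad
-\int\Lambda^\gamma\theta(y(x))\,dx=c_\gamma\int_{\mathbb T}\!\int_{\mathbb R}\frac{F(x,z)}{|z|^{1+\gamma}}\,dz\,dx .
$$
On the other hand,
$$
(H-H_\rho)\theta(y)=-\frac1\pi\int_{\mathbb R}\frac{\theta(y+z)-\theta(y)}z\,\frac\rho{|z|+\rho}\,dz .
$$
At $y=y(x)$, the increment of $\theta$ is bounded in absolute value by $F(x,z)+L\min(|z|,\pi)$. Also $\frac\rho{|z|+\rho}\le(\rho/|z|)^s$ for $0\le s\le1$. Taking $s=\gamma$ for the first part and $s=\frac12$ for the second, we get
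$$
\big|g_x(x)\,(H-H_\rho)\theta(y(x))\big|\le\frac{L\rho^\gamma}\pi\int_{\mathbb R}\frac{F(x,z)}{|z|^{1+\gamma}}\,dz+CL^2\rho^{1/2}.
$$
Here $L^2\rho^{1/2}\le1/L$, and $L\rho^\gamma=L^{-5}\le\pi\nu c_\gamma$ for large $L$. So, for almost every $t$,
$$
\frac d{dt}\int g=\int\theta_t(y(x))\,dx\ge\int g_x(x)\,v(y(x))\,dx-\frac CL,\qquad v:=H_\rho\theta. \tag{4.2}
$$

*The remaining scales.* Compare the last integral with $\int\omega v=-\mathcal E_\rho(\theta)$. The integrands agree almost everywhere on the contact set. On $K_i$, the functions $g_x$ and $\omega$ have the same integral, and each has $L^1$ norm at most $h_i$. By (4.1) and Lemma 4.2,
$$
\Big|\int g_x\,v(y(x))\,dx+\mathcal E_\rho(\theta)\Big|\le2\sum_ih_i\operatorname{osc}_{K_i}v\le C\big(\log L\cdot\Pi(V/L)\,\mathcal E(\theta)\big)^{1/2}.
$$
Subtract (4.2) from $\frac d{dt}\int\theta=-\mathcal E(\theta)$ and integrate in time. Using (4.1) and (H1), we find
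$$
\int_0^T\big[\mathcal E(\theta)-\mathcal E_\rho(\theta)\big]dt\le\frac CL+C\Big(\log L\int_0^T\Pi(V/L)\,dt\Big)^{1/2}. \tag{4.3}
$$

*Choice of $L$.* For large $N$, the interval $[\log N,N^{\gamma/6}]$ has measure at least $\frac12\log\log N$ with respect to $dL/(L\log L)$. By Lemma 4.1 it contains an $L$, possibly depending on $\varepsilon$, such that
$$
\log L\int_0^T\Pi(V/L)\,dt\le\frac C{\log\log N}.
$$
For this $L$ we have $\rho\ge1/N$, so $\mathcal E(\theta)-\mathcal E_\rho(\theta)\ge(1-\chi(1))\,\mathcal E(P_{>N}\theta)$. Thus (4.3) gives
$$
\int_0^T\mathcal E(P_{>N}\theta)\,dt\le C(\log\log N)^{-1/2}.
$$
This is (H2), and (B) follows from Lemma 2.1. ∎

## 5. The case $\delta>0$: proof of (C)

We return to the sign convention of (1.1). Put $p=1/\delta$ and $v=H\theta$.

### 5.1 Local averages

Let $\phi(z)=(\pi\cosh z)^{-1}$. Then $\int\phi=1$, $|\phi'|\le\phi$ and $\hat\phi(\xi)=1/\cosh(\pi\xi/2)$. For $0<r<1$, define
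$$
\langle f\rangle(x)=\int f(x+rz)\phi(z)\,dz,\qquad
\alpha_f(x)=\Big(\int|f(x+rz)-\langle f\rangle(x)|^{2p}\phi(z)\,dz\Big)^{1/(2p)}.
$$
For each $x$ and every number $c$,
$$
r|\partial_x\langle f\rangle(x)|\le\int|f(x+rz)-c|\,\phi(z)\,dz. \tag{5.1}
$$

**Lemma 5.1.** *For $\theta\in H^{1/2}$ and $v=H\theta$,*
$$
\frac1r\int\alpha_\theta\alpha_v\,dx\le C\,\Gamma_r(\theta),\qquad
\Gamma_r(\theta):=\sum_{n\ne0}|n||\hat\theta(n)|^2\min\{r|n|,(r|n|)^{-1/p}\}.
$$

*Proof.* Let $s=\frac12-\frac1{2p}$. The embedding $H^s(\mathbb R)\subset L^{2p}(\mathbb R)$ gives
$$
\alpha_f(x)\le C\big\|\phi^{1/(2p)}\,\big(f(x+r\,\cdot)-f(x)\big)\big\|_{H^s(\mathbb R)} .
$$
Since $\phi^{1/(2p)}$ is a Schwartz function,
$$
\big\|\phi^{1/(2p)}(e^{i\xi\,\cdot}-1)\big\|_{H^s}\le C\min(|\xi|,|\xi|^s).
$$
Parseval's identity in $x$ gives $r^{-1}\|\alpha_f\|_2^2\le C\Gamma_r(f)$. Finally, $\Gamma_r(v)=\Gamma_r(\theta)$. ∎

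### 5.2 Existence

Let $\theta>0$ solve (V). If $\delta=1$, mass is conserved and $\frac d{dt}\int\theta\log\theta\le-\mathcal E(\theta)$, as in [1]. Jensen's inequality bounds the initial entropy. So (H1) holds, which is all that is needed in this case.

Now let $\delta<1$, and put $A=\varepsilon\partial_x^2-\nu\Lambda^\gamma$. Then
$$
\partial_t\theta^p+(v\theta^p)_x=p\theta^{p-1}A\theta,\qquad \frac d{dt}\int\theta=(1-\delta)\mathcal E(\theta). \tag{5.2}
$$
The operator $e^{sA}$ is convolution with a probability measure, so it does not increase translation invariant norms. Hence $\|\theta(t)\|_p$ is nonincreasing, and the second identity in (5.2) gives (H1).

To prove (H2), set
$$
\Theta=\langle\theta^p\rangle^{1/p},\qquad U=\frac{\langle v\theta^p\rangle}{\langle\theta^p\rangle},\qquad Y_r(t)=\int(\Theta-\theta)\,dx .
$$
The Jensen and Minkowski inequalities give $0\le\Theta-\langle\theta\rangle\le\alpha_\theta$. In particular $Y_r\ge0$.

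The map $f\mapsto\int\langle|f|^p\rangle^{1/p}$ is also a translation invariant norm. So $A$ contributes nonpositively to $\frac d{dt}\int\Theta$, and
$$
\frac d{dt}\int\Theta\le-\frac1p\int\Theta^{1-p}\langle v\theta^p\rangle_x=-(1-\delta)\int\Theta_xU. \tag{5.3}
$$

Apply (5.1) to $f=\theta^p$, first with $c=0$ and then with $c=\langle\theta\rangle^p$. In the second case use $|s^p-t^p|\le p(s^{p-1}+t^{p-1})|s-t|$ and Hölder's inequality. This gives
$$
r|\Theta_x|\le\min\{\Theta,\,2\alpha_\theta\}.
$$
Hölder's inequality with exponents $\frac p{p-1},2p,2p$ gives
$$
|U-\langle v\rangle|\le\Theta^{-1}\langle\theta^{2p}\rangle^{1/(2p)}\alpha_v\le(1+\alpha_\theta/\Theta)\,\alpha_v .
$$
Therefore $r|\Theta_x||U-\langle v\rangle|\le3\alpha_\theta\alpha_v$. Also $r|\langle v\rangle_x|\le\alpha_v$, by (5.1). Lemma 5.1 now yields
$$
\begin{aligned}
-\int\Theta_xU&=\mathcal E(\langle\theta\rangle)+\int(\Theta-\langle\theta\rangle)\langle v\rangle_x-\int\Theta_x(U-\langle v\rangle)\\
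&\le\mathcal E(\langle\theta\rangle)+C\,\Gamma_r(\theta).
\end{aligned}
$$
Combining this with (5.2), (5.3) and $Y_r(T)\ge0$, we obtain
$$
\int_0^T\big[\mathcal E(\theta)-\mathcal E(\langle\theta\rangle)\big]dt\le\frac{Y_r(0)}{1-\delta}+C\int_0^T\Gamma_r(\theta)\,dt. \tag{5.4}
$$

Fejér means do not increase the $L^p$ norms of increments. Hence, uniformly in $\varepsilon$,
$$
Y_r(0)\le C\Big(\int\|\theta_0(\cdot+rz)-\theta_0\|_p^p\,\phi(z)\,dz\Big)^{1/p}\longrightarrow0\qquad(r\to0).
$$
Furthermore, $\int_0^1\Gamma_r(\theta)\,dr/r\le C\mathcal E(\theta)$. So for some $r\in[N^{-1},N^{-1/2}]$, the last term in (5.4) is at most $C/\log N$. For this $r$, the left side of (5.4) is at least $(1-\hat\phi(1)^2)\int_0^T\mathcal E(P_{>N}\theta)\,dt$. This proves (H2), and existence follows from Lemma 2.1. ∎

### 5.3 Necessity when $\nu=0$

Let $0<\delta\le1$, and let $\theta\ge0$ be any weak solution on $[0,T)$ with datum $0\le\theta_0\in L^1$. For an integer $K\ge2$, define $\beta$ on $[0,\infty)$ by $\beta(0)=0$ and
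$$
\beta'(s)=\begin{cases}\min(1+s,K)^{p-1},&\delta<1,\\ \log\min(1+s,K),&\delta=1.\end{cases}
$$
The function $b(s)=\beta(s)-\delta s\beta'(s)$ is Lipschitz, and $b'=(1-\delta)\beta'-\delta s\beta''\ge-1$.

Put $w=\langle\theta\rangle$ and $h=\beta'(w)$. By (5.1), $r|w_x|\le w$. Since $\beta'$ is constant on $[K,\infty)$, we get $|h|+r|h_x|\le C_K$.

By (1.2), $w$ is absolutely continuous in time with values in $C(\mathbb T)$, it satisfies $w(0)=\langle\theta_0\rangle$, and
$$
\frac d{dt}\int\beta(w)=\int\langle\theta v\rangle h_x+(1-\delta)\,\mathcal E(\theta,\theta\langle h\rangle). \tag{5.5}
$$
Let
$$
\tilde\Gamma_r=\sum_n|n||\hat\theta(n)|^2\min(r|n|,1)\ge\Gamma_r(\theta).
$$
By dominated convergence, $\tilde\Gamma_r\to0$ in $L^1(0,T)$ as $r\to0$.

For the first term in (5.5), note that $|\langle\theta v\rangle-w\langle v\rangle|\le\alpha_\theta\alpha_v$ and $wh_x=(wh-\beta(w))_x$. Lemma 5.1 gives
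$$
\int\langle\theta v\rangle h_x=-\mathcal E\big(w,wh-\beta(w)\big)+O_K(\tilde\Gamma_r).
$$

For the second term, write $\theta\langle h\rangle=\langle wh\rangle+Z$, where
$$
Z=\int f_z\,h(\cdot+rz)\,\phi(z)\,dz,\qquad f_z=\theta-w(\cdot+rz).
$$
We have $|\hat f_z(n)|\le C(1+|z|)\min(r|n|,1)|\hat\theta(n)|$, and therefore
$$
\mathcal E(f_z)+r^{-1}\|f_z\|_2^2\le C(1+|z|)^2\,\tilde\Gamma_r .
$$
By (2.1) and Minkowski's inequality, $\mathcal E(Z)\le C_K\tilde\Gamma_r$. Also $\mathcal E(\theta,\langle wh\rangle)=\mathcal E(w,wh)$.

Up to an error tending to zero in $L^1(0,T)$, the right side of (5.5) thus equals $\mathcal E(w,b(w))$. Since $b'\ge-1$, this is at least $-\mathcal E(w)\ge-\mathcal E(\theta)$. Letting $r\to0$ gives, for almost every $t$ and every $K$,
$$
\int\beta(\theta_0)\le\int\beta(\theta(t))+\int_0^T\mathcal E(\theta)\,ds .
$$
Choose such a $t$ with $\theta(t)\in H^{1/2}$. Then $\theta(t)\in L^q$ for every $q<\infty$, so the right side stays bounded as $K\to\infty$. By monotone convergence, $\theta_0\in L^{1/\delta}$ if $\delta<1$, and $\theta_0\in L\log L$ if $\delta=1$. This completes the proof of the Theorem. ∎
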